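\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\VR}{\textit{VR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\ensuremath{\mathbf{A}}}
\newcommand{\B}{\ensuremath{\mathbf{B}}}

\begin{document}

\title{A short proof of the second player's advantage\\ in the discrete Voronoi game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerbner, M\'esz\'aros, P\'alv\"olgyi, Pokrovskiy and Rote showed that, for
any number of rounds, there are graphs on which the second player of the
discrete Voronoi game wins almost all vertices. We give a short proof. A
pairing strategy reduces the problem to one round, and for one round it is
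enough to subdivide a complete bipartite graph and attach leaves. The same
argument gives examples of maximum degree three. Our graphs have polynomial
size, whereas the earlier ones were superexponentially large.
\end{abstract}

\section{Introduction}

In competitive facility location, rival companies choose sites for their
shops, and each customer visits the nearest shop. The \emph{Voronoi game} of
Ahn, Cheng, Cheong, Golin and van Oostrum~\cite{ACCGO} models this for two
companies that take turns. In its \emph{discrete} version, the board is a
connected graph $G$ with $|G|$ vertices. In each of $t\le |G|/2$ rounds,
first \A\ and then \B\ claims a free vertex. A player \emph{controls} a vertex
$y$ if all the claimed vertices nearest to $y$ are his or hers. A vertex
controlled by neither player is \emph{tied}.

Teramoto, Demaine and Uehara~\cite{TDU} studied the complexity of this game,
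and Kiyomi, Saitoh and Uehara~\cite{KSU} solved it on paths. Gerbner,
M\'esz\'aros, P\'alv\"olgyi, Pokrovskiy and Rote~\cite{GMPPR} asked how
uneven the outcome can be, and measured it as follows.

\begin{defi}
The \emph{Voronoi ratio} $\VR(G,t)$ is the fraction of the vertices that \A\
controls after $t$ rounds of optimal play, where a tied vertex counts as one
half.
\end{defi}

On a large star the ratio is close to $1$, since \A\ can take the centre. The
main theorem of~\cite{GMPPR} says that it can also be close to $0$. We state
it in the stronger of the two forms given there (Theorems~2 and~4 of the
arXiv version).

\begin{thm}[\cite{GMPPR}]\label{main}
For every $t\ge1$ and $\eps>0$, there are a graph $G$ and a strategy with
which \B\ controls more than $(1-\eps)|G|$ vertices after each of the rounds
$1,\dots,t$. In particular, $\VR(G,t)<\eps$.
\end{thm}

The proof in~\cite{GMPPR}, which is the only earlier proof we know, uses the
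lattice points of a simplex of dimension about $t/\eps$, with many leaves at
the corners. Player \B\ answers a move by stepping towards a facet, and
repeats the step when he meets an occupied point. The simplex and the
dimensions of its lattice are chosen to leave room for all these steps.

Our proof needs no geometry, and the number of rounds enters only in the
final count. In Section~\ref{general} we observe that an occupied reply never
hurts \B, whoever occupies it. It is therefore enough to find one good reply
to each vertex. In Section~\ref{construction} we do this on a subdivision of
$K_{n,n}$ with leaves attached. The graph has $O((t/\eps)^4)$ vertices,
while the simplex has at least $(t/\eps)^{\Omega(t/\eps)}$.

In Section~\ref{degree} we obtain, by a small change, a further result
of~\cite{GMPPR} (Lemma~15 of the arXiv version).

\begin{thm}[\cite{GMPPR}]\label{cubic}
The graph in Theorem~\ref{main} can be chosen to have maximum degree~$3$.
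\end{thm}

The original proof of this takes a second lattice construction, a variant of
cube-connected cycles, and two-sided estimates for the distortion of
distances. None of these is needed here, and $O((t/\eps)^5)$ vertices suffice.

Several ingredients are borrowed. From~\cite{GMPPR} we take the plan of
concentrating the vertices at a few heavy points, by means of leaves or long
paths, and of replying with a vertex that is closer to nearly all of these
points. The pattern of our distances is the cyclic profile of Condorcet's
voting paradox~\cite{C}. It can also be viewed as a single periodic orbit of
the step used in~\cite{GMPPR}. The connection between one-round Voronoi games
and voting is well known, see~\cite{BW,FF}. So is the fact that any
preferences can be realized by distances, see for example~\cite{LVS}, and
keeping the distances within a factor of two to prevent shortcuts is a
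folklore device. What has to be checked in our setting is that \A\ gains
little from the auxiliary vertices which realize these distances. No result
from these papers is used in the proofs.

\section{From one round to many}\label{general}

\begin{lem}\label{pairing}
Suppose that every vertex $x$ of $G$ has a \emph{reply} $x^*$ for which the set
\[
W(x)=\{\,y : \dist(x,y)\le\dist(x^*,y)\,\}
\]
has at most $\delta|G|$ elements. Then \B\ has a strategy with which, for
every $r$, he controls at least $(1-r\delta)|G|$ vertices after round $r$.
\end{lem}

\begin{proof}
When \A\ claims $x$, player \B\ claims $x^*$ if it is free, and any free
vertex otherwise. Thus, after each round, the reply to every vertex of \A\ has
been claimed by \emph{one of the two players}.

Suppose that \B\ does not control $y$ after round $r$. Then some claimed
vertex $x$ nearest to $y$ belongs to \A. Since $x^*$ is claimed as well, we
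have $y\in W(x)$. So \B\ controls everything outside the $r$ sets $W(x)$ of the
vertices claimed by \A.
\end{proof}

\section{The Voronoi ratio can be arbitrarily small}\label{construction}

In this section we prove Theorem~\ref{main}. We may assume that $\eps\le1$.
Put $n=\lfloor 3t/\eps\rfloor+1$. For $j,k\in\Z_n$, let $\ell(j,k)$ be the
number in $\{n,\dots,2n-1\}$ that is congruent to $k-j$ modulo $n$. Then
\begin{equation}\label{shift}
\ell(j+1,k)=\ell(j,k)-1\qquad\text{whenever } k\ne j.
\end{equation}
For example, if $n=4$, then the rows of the matrix $\ell$ are $(4,5,6,7)$,
$(7,4,5,6)$, $(6,7,4,5)$ and $(5,6,7,4)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take a complete bipartite graph with classes $\{c_j:j\in\Z_n\}$ and
$\{v_k:k\in\Z_n\}$. Subdivide each edge $c_jv_k$ into a path of length
$\ell(j,k)$, which we call a \emph{link}. The links together have at most
$N=2n^3$ vertices. To obtain $G$, attach $N$ leaves to each $v_k$.

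Given a vertex $x$, choose $i$ and $j$ so that $x$ lies on the link $c_jv_i$
or is a leaf at $v_i$ (in which case $j$ is arbitrary). The reply to $x$ is
\[
x^*=c_{j+1}.
\]

\begin{claim}\label{far}
If $k\ne i$, then $\dist(x,v_k)\ge\ell(j,k)$.
\end{claim}

Indeed, since $k\ne i$, any path from $x$ to $v_k$ ends with a whole link
$c_hv_k$. If $h=j$, we are done. If $h\ne j$, then the path reaches $c_h$
along another whole link, so its length is at least $2n>\ell(j,k)$.

For $k\notin\{i,j\}$, the claim and~\eqref{shift} give
\[
\dist(x^*,v_k)\le\ell(j+1,k)<\ell(j,k)\le\dist(x,v_k),
\]
so no leaf at $v_k$ is in $W(x)$. Hence $W(x)$ contains only vertices of links
and leaves at $v_i$ and $v_j$, and
\[
|W(x)|\le 3N\le\frac3n\,|G|.
\]
As $3t/n<\eps$, Lemma~\ref{pairing} completes the proof.
\end{proof}

\section{Graphs with maximum degree three}\label{degree}

To lower the degrees, we spread each vertex $c_j$ and $v_k$ out into a path,
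and stretch the links so that walking along these paths costs too little to
matter. We keep $n$ and $\ell$ from Section~\ref{construction}.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Take disjoint paths $C_j$ and $V_k$ for $j,k\in\Z_n$, each with $n$ vertices
labelled by $\Z_n$. Join vertex $k$ of $C_j$ to vertex $j$ of $V_k$ by a link
of length $2n\,\ell(j,k)$. The links cover all the paths $C_j$ and $V_k$, and
together they have at most $N=4n^4$ vertices. Let $v_k$ be an end of $V_k$,
and attach to it a \emph{tail}, that is, a path of $N$ new vertices. The
resulting graph $G$ has maximum degree~$3$.

Given $x$, choose $i$ and $j$ so that $x$ lies on the link from $C_j$ to $V_i$
or on the tail at $v_i$. Let $x^*$ be any vertex of $C_{j+1}$, and let
$k\notin\{i,j\}$. Contracting each of the $2n$ paths $C_h$ and $V_h$ to a point
does not increase distances. It yields the graph of
Section~\ref{construction}, with links $2n$ times as long and with tails in
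place of leaves. The proof of Claim~\ref{far} therefore gives
$\dist(x,v_k)\ge 2n\,\ell(j,k)$. Walking from $x^*$ along $C_{j+1}$, one link,
and $V_k$, we get from~\eqref{shift} that
\[
\dist(x^*,v_k)\le (n-1)+2n\bigl(\ell(j,k)-1\bigr)+(n-1)<2n\,\ell(j,k).
\]
So the tail at $v_k$ is disjoint from $W(x)$. Again $|W(x)|\le3N\le 3|G|/n$,
and Lemma~\ref{pairing} applies.
\end{proof}

\subsection*{Remarks}

Counting ties in Lemma~\ref{pairing} with their proper weight shows that
every graph satisfies
\[
\VR(G,t)\le t\cdot\VR(G,1).
\]
To see this, let $x^*\ne x$ be a best reply to $x$ in the one-round game, and
let $s_x(y)\in\{0,\frac12,1\}$ be the share of $y$ that \A\ gets when only $x$
and $x^*$ are played. Then $\sum_y s_x(y)\le\VR(G,1)|G|$. Let \B\ follow the
strategy of the lemma. If a claimed vertex $x$ nearest to $y$ belongs to \A,
then $s_x(y)\ge\frac12$. If, moreover, \A\ controls $y$ and $s_x(y)=\frac12$,
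then $x^*$ is another nearest claimed vertex, so it belongs to \A\ and
$s_{x^*}(y)\ge\frac12$. Thus the share of $y$ that \A\ gets is at most the sum
of $s_x(y)$ over her $t$ vertices, and summing over $y$ gives the inequality.
It complements the bound $\VR(G,t)\le\frac12(\VR(G,1)+1)$ of~\cite{GMPPR},
whose right-hand side is never below $\frac12$.

Our graphs are far from planar, so they do not answer the question
from~\cite{GMPPR} of how much \A\ can secure on planar graphs. By the
inequality above, planar graphs with $\VR(G,1)$ tending to $0$ would give
planar examples for every number of rounds.

\end{document}
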